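\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Isothermal lensing with shear]{The Number of Bright Images of an Isothermal Galaxy with Shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isothermal elliptical galaxy with a sharp edge produces at most six bright images of a point source. Khavinson and Lundberg conjectured that there are at most eight when an external shear is added. We disprove this conjecture by exhibiting a lens with ten bright images. We also give an explicit upper bound valid for every shear: there are never more than $32$.
\end{abstract}

\maketitle

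\section{Introduction}

This paper concerns the number of solutions $\zeta\in\C\setminus[-1,1]$ of the equation
\begin{equation}\label{lens}
k(\zeta-\gamma\bar\zeta)-\arcsin\left(\frac{1}{\bar\zeta}\right)=w.
\end{equation}
Here $k>0$, the parameters $\gamma$ and $w$ are complex, and $\arcsin$ is the principal branch. We show that there can be ten solutions (Theorem \ref{ten}) and that there are never more than $32$ (Theorem \ref{bound}).

The equation comes from gravitational lensing. Consider a galaxy that projects onto an ellipse $\Omega$ with foci $\pm c$. Suppose its projected density is proportional to $1/t$ on $\partial(t\Omega)$ for $0<t\le1$ and vanishes outside $\Omega$. The \emph{bright} images of a source at $\omega$ are the points $\xi\notin\Omega$ satisfying
\begin{equation}\label{phys}
\mathcal C\arcsin\left(\frac{c}{\bar\xi}\right)+\gamma\bar\xi+\omega=\xi,
\end{equation}
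see \cite{FKK,KL}. The constant $\mathcal C>0$ is proportional to the mass of the galaxy, and the \emph{shear} $\gamma$ models the tidal pull of distant matter. Setting $\xi=c\zeta$, $k=c/\mathcal C$ and $w=\omega/\mathcal C$ turns \eqref{phys} into \eqref{lens}. In \cite{BE,KL} the equation is written as $z=\arcsin(k/(\bar z+\bar w_0))+\gamma\bar z$, which is \eqref{lens} with $z=k\zeta-w_0$ and $w=w_0-\gamma\bar w_0$.

Astronomers often let the isothermal density extend over the whole plane. That model has a different lens equation, and our results do not apply to it. Keeton, Mao and Witt \cite{KMW} found that it can produce eight bright images when a shear is present.

For $n\ge2$ point masses the sharp bound is $5n-5$, by work of Khavinson and Neumann \cite{KN} and Rhie \cite{R}. The upper bound rests on Fatou's theorem from complex dynamics, and the method tolerates a shear \cite{AE}. Khavinson and Lundberg \cite{KL} adapted it to \eqref{lens} with $\gamma=0$ and obtained the bound $8$. Bergweiler and Eremenko \cite{BE} then proved the sharp bound $6$ for $\gamma=0$ by studying the caustic. Both papers leave open the problem of bounding the number of solutions when $\gamma\ne0$. Conjecture 4.1(ii) of \cite{KL} asserts that there are then at most $8$ bright images. We know of no later progress on either question.

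In our counterexample, a symmetry reduces the count to the sign changes of an elementary function of one variable. For the upper bound we follow \cite{BE} in examining the cusps of the caustic, which satisfy an algebraic condition. We pass from solutions to cusps by applying Rolle's theorem along a level curve, an idea that comes from Khovanskii's theory of fewnomials \cite{Kh}. The cusps are then counted with the help of a cancellation that lowers the degree of the problem. We do not determine the exact maximum, which lies between $10$ and $32$.

\section{Preliminaries: The Critical Curve}

Let $S=\{u:|\re u|<\pi/2\}$ and $S^*=S\setminus\{0\}$. The function $\zeta=1/\sin u$ maps $S^*$ conformally onto $\C\setminus[-1,1]$. So \eqref{lens} is equivalent to $F(u)=w$ with $u\in S^*$, where $F$ is the harmonic mapping
$$F(u)=k(\zeta-\gamma\bar\zeta)-\bar u,\qquad \zeta=\frac1{\sin u}.$$
Put
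$$s=\cos u,\qquad v=-\frac{du}{d\zeta}=\frac1s-s,\qquad v_0=k\bar\gamma,\qquad E=\{iy: y\in\mathbb R,\ |y|\ge2\}.$$
The cosine maps $S$ two-to-one onto the half-plane $\re s>0$, branching only at $0$. The map $s\mapsto 1/s-s$ takes this half-plane conformally onto $\C\setminus E$. Hence $v$ is a two-sheeted covering map from $S^*$ onto $\C\setminus(E\cup\{0\})$, and $s$ is a holomorphic function of $v\in\C\setminus E$.

We have
\begin{equation}\label{dF}
dF=k\,d\zeta+\overline{(v-v_0)\,d\zeta}.
\end{equation}
Thus $dF$ is never zero. The \emph{critical curve} $\Sigma$, on which the Jacobian of $F$ vanishes, is the preimage under $v$ of the circle
$$T=\{v_0+ke^{it}: t\in\mathbb R/2\pi\Z\}.$$
We use $t$ as a local parameter on $\Sigma$, and we write $\Delta$ for the open disk bounded by $T$.

The next lemma is a standard computation (cf.\ \cite{L}). For $\gamma=0$ it gives the cusp condition of \cite[Section 3]{BE}.

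\begin{lemma}\label{cusp}
Along $\Sigma$ we have $dF/dt=\rho(t)e^{-it/2}$ with $\rho$ real. Moreover, $\rho(t)=0$ if and only if
\begin{equation}\label{cuspeq}
\frac{s\,e^{3it}}{v^3(v^2+4)}>0 .
\end{equation}
\end{lemma}

\begin{proof}
At a point of $\Sigma$, formula \eqref{dF} becomes
\begin{equation}\label{rankone}
dF=2ke^{-it/2}\re\left(e^{it/2}d\zeta\right).
\end{equation}
Since $dv/dt=ike^{it}$, we obtain $\rho=-2k^2\im(e^{3it/2}\,d\zeta/dv)$. Next, $dv/du=(1+s^2)s^{-2}\sin u$, while $\sin^2u=sv$ and $(1+s^2)^2=s^2(v^2+4)$. Therefore $(dv/du)^2=v(v^2+4)/s$. As $d\zeta/du=-1/v$, it follows that
$$\left(\frac{d\zeta}{dv}\right)^2=\frac{s}{v^3(v^2+4)} .$$
This quantity is nonzero, so $e^{3it/2}\,d\zeta/dv$ is real exactly when \eqref{cuspeq} holds.
\end{proof}

We call $t$ a \emph{cusp parameter} if $v=v_0+ke^{it}$ lies outside $E\cup\{0\}$ and satisfies \eqref{cuspeq}. The following two lemmas will let us assume that the parameters are in general position.

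\begin{lemma}\label{light}
The mapping $F$ is not constant on any arc.
\end{lemma}

\begin{proof}
Suppose that $F=w$ on an arc. Adding $\gamma$ times the conjugate of this equation to the equation itself, we find that on the arc
\begin{equation}\label{H}
\bar u=H(u):=\frac{k(1-|\gamma|^2)}{\sin u}-\gamma(u+\bar w)-w .
\end{equation}

Let $|\gamma|\ne1$, and put $H^*(z)=\overline{H(\bar z)}$. Then $H^*(H(u))=u$ on the arc, and hence on $\C\setminus\pi\Z$ by the identity theorem. So $H$ is injective. This is impossible, because $H$ has more than one pole.

Let $|\gamma|=1$. Then \eqref{H} confines the arc to a line $u=u_0+u_1r$, $r\in\mathbb R$. On this line both sides of the equation $k(\zeta-\gamma\bar\zeta)=\bar u+w$ are restrictions of meromorphic functions of $r$, so the equation holds along the whole line. As $r\to\infty$ the right side tends to infinity, whereas the left side is periodic or tends to zero. This is again a contradiction.
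\end{proof}

The proof of the next lemma is a variant of the proof of \cite[Proposition 3]{BE}.

\begin{lemma}\label{stable}
Suppose that $F(u)=w$ has $n$ distinct solutions. Then every neighborhood of $(k,\gamma,w)$ contains a nonempty open set of parameters for which there are at least $n$ solutions. These can be taken as close as we wish to the set of given solutions.
\end{lemma}

\begin{proof}
For $|\tau|=1$ write
\begin{equation}\label{UV}
\bar\tau\,(F-w)=U+iV,\qquad U,V\text{ real}.
\end{equation}
Since $dF\ne0$, we can choose $\tau$ so that $dU\ne0$ at each of the $n$ solutions. Near each of them $\{U=0\}$ is an analytic arc. By Lemma \ref{light}, $V$ has a zero of finite order on this arc.

Let $\varepsilon\ne0$ be small and real. A zero of odd order gives rise to one simple solution of $V=\varepsilon$ on its arc. A zero of even order gives rise to two simple solutions for one of the two signs of $\varepsilon$. Choose a sign that suits at least half of the zeros of even order. Then $F=w+i\varepsilon\tau$ has at least $n$ solutions at which the Jacobian is nonzero. They persist under small changes of the parameters, by the implicit function theorem.
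\end{proof}

\section{A Lens with Ten Bright Images}

In this section we take
\begin{equation}\label{param}
k=2.0295,\qquad \gamma=-\frac{541}{4059}\approx-0.133,\qquad w=-i\eta,\qquad \eta=0.92956 .
\end{equation}
These are exact values, chosen so that
$$m_1:=k(1-\gamma)=2.3,\qquad m_2:=k(1+\gamma)=1.759 .$$
Write $u=p-iq$ and $\zeta=x+iy$. Then
$$x=\frac{\sin p\cosh q}{\cosh^2q-\cos^2p},\qquad y=\frac{\cos p\sinh q}{\cosh^2q-\cos^2p},$$
and $F(u)=w$ becomes the system
\begin{equation}\label{system}
p=m_1x,\qquad q-m_2y=\eta .
\end{equation}

\begin{lemma}\label{axis}
The system \eqref{system} has two solutions with $p=0$.
\end{lemma}

\begin{proof}
For $p=0$ the first equation holds automatically, and the second reads $q-m_2/\sinh q=\eta$. Its left side increases from $-\infty$ to $+\infty$ on each of the half-lines $q<0$ and $q>0$.
\end{proof}

\begin{lemma}\label{offaxis}
The system \eqref{system} has at least eight solutions with $0<|p|<\pi/2$.
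\end{lemma}

\begin{proof}
Put $\sigma(p)=m_1(\sin p)/p$, with $\sigma(0)=m_1$. For $p\ne0$ the first equation in \eqref{system} is equivalent to
$$\cosh^2q-\cos^2p=\sigma\cosh q .$$
Since $\sigma\ge2m_1/\pi>1$ for $|p|\le\pi/2$, this equation has a solution $q=q(p)>0$, given by
\begin{equation}\label{qp}
\cosh q(p)=\frac12\left(\sigma+\sqrt{\sigma^2+4\cos^2p}\right).
\end{equation}
On the curve $q=q(p)$ we have $y=\sigma^{-1}\cos p\tanh q$. So the second equation becomes $\varphi(p)=\eta$, where
\begin{equation}\label{phi}
\varphi(p)=q(p)-m_2\,\frac{\cos p\,\tanh q(p)}{\sigma(p)} .
\end{equation}
The function $\varphi$ is even and continuous on $[-\pi/2,\pi/2]$. Evaluating it gives the following values, each with an error less than $10^{-6}$ (the intermediate values are in the Appendix).
$$
\begin{array}{c|ccccc}
p&0&0.9&1.3&1.45&\pi/2\\ \hline
\varphi(p)&0.930469&0.929416&0.929602&0.929515&0.929714\\
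\text{sign of }\varphi(p)-\eta&+&-&+&-&+
\end{array}
$$
Each of these values differs from $\eta$ by more than $4\cdot10^{-5}$. By the intermediate value theorem, $\varphi=\eta$ has at least four roots in $(0,\pi/2)$. Their negatives are four more.
\end{proof}

\begin{thm}\label{ten}
For the parameters \eqref{param}, equation \eqref{lens} has at least ten solutions. There is an isothermal elliptical galaxy that produces at least ten bright images for all masses, shears and source positions in a nonempty open set. In particular, Conjecture 4.1(ii) of \cite{KL} is false.
\end{thm}

\begin{proof}
Lemmas \ref{axis} and \ref{offaxis} give ten distinct solutions $u\in S^*$, and hence ten distinct solutions $\zeta_j\notin[-1,1]$. Fix $c>0$. Choose an ellipse $\Omega$ with foci $\pm c$ so thin that its closure contains none of the points $c\zeta_j$. Choose the mass so that $\mathcal C=c/k$, and put $\omega=\mathcal Cw$. Then the ten points $c\zeta_j$ are bright images. Lemma \ref{stable} supplies the open set.
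\end{proof}

\section{An Upper Bound for Arbitrary Shear}

Assume that $T$ passes through none of the points $0,\pm2i$. For $v=v_0+ke^{it}$ put
$$P=|v|^2,\qquad Q=|v^2+4|^2,\qquad B=e^{3it}\,\bar v^{\,3}(\bar v^{\,2}+4),\qquad A=P^4Q+4\re B^2 .$$
The functions $P$ and $Q$ are positive trigonometric polynomials in $t$, of degrees at most $1$ and $2$. The frequencies occurring in $B$ lie between $-2$ and $3$, so $A$ is a real trigonometric polynomial of degree at most $6$. Note that $|B|^2=P^3Q$.

We call the pair $(k,\gamma)$ \emph{generic} if $T$ avoids $0,\pm2i$, if $\re\gamma\neq1$, and if $A^2\not\equiv P^6Q^3$. The coefficients of $A^2-P^6Q^3$ are polynomials in $k$, $\re\gamma$ and $\im\gamma$. They are not all zero, since for $k=1$, $\gamma=0$, $t=\pi/2$ we have $P=1$, $Q=9$ and $A=45$. Hence the generic pairs are dense.

Let $\beta(t)$ be a continuous branch of $\arg B$, and let $\alpha(t)=\arg s\in[-\pi/2,\pi/2]$. At a point of $E$ the function $\arg s$ has the same limit from both sides, namely $-\pi/2$ on the upper ray and $\pi/2$ on the lower ray. Also, $s$ continues analytically across $E\setminus\{\pm2i\}$ from either side. So $\alpha$ is a $2\pi$-periodic Lipschitz function, defined for all $t$. By \eqref{cuspeq}, every cusp parameter satisfies
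\begin{equation}\label{ab}
\beta+\alpha\in2\pi\Z .
\end{equation}
Parameters $t$ are always counted modulo $2\pi$.

\begin{lemma}\label{sixteen}
If $(k,\gamma)$ is generic, then
$$\#\{t:\beta+\alpha\in\pi\Z\}+\#\{t:\beta-\alpha\in\pi\Z\}\le16 .$$
\end{lemma}

\begin{proof}
Since $v^2+4=(s+1/s)^2$, we have
$$\sqrt Q-P=|s+1/s|^2-|s-1/s|^2=4\cos2\alpha .$$
By continuity, $\sqrt Q-P=4\cos2\alpha$ also holds on $E$. Consider the real-analytic periodic function
$$G=\frac{A}{P^3Q^{3/2}}=\frac{P+4\cos2\beta}{\sqrt Q}.$$
It satisfies
$$G-1=\frac{4(\cos2\beta-\cos2\alpha)}{\sqrt Q}=-\frac{8\sin(\beta+\alpha)\sin(\beta-\alpha)}{\sqrt Q}.$$
Both sine factors are Lipschitz, so a common zero of the two is a multiple zero of $G-1$. It therefore suffices to show that $G-1$ has at most $16$ zeros, counted with multiplicity.

By genericity $G\not\equiv1$, so we may assume that $G$ is not constant. We compute
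$$G'=\frac{D}{P^4Q^{5/2}},\qquad D=PQA'-3P'QA-\tfrac32PQ'A .$$
The real trigonometric polynomial $D$ has degree at most $9$. Let $P_1$, $Q_2$, $A_6$ be the coefficients of $e^{it}$, $e^{2it}$, $e^{6it}$ in $P$, $Q$, $A$, respectively. The coefficient of $e^{9it}$ in $D$ is
$$i\left(6-3\cdot1-\tfrac32\cdot2\right)P_1Q_2A_6=0 .$$
Thus $D$ has degree at most $8$, and $G'$ has at most $16$ zeros, counted with multiplicity. By Rolle's theorem on the circle, the same is true of $G-1$.
\end{proof}

Let $n_c$ be the number of cusp parameters, and let $\ell$ be the number of points of $T\cap E$. We next show that some of the sixteen possible zeros above are always taken up by points that are not cusps.

\begin{lemma}\label{fourteen}
If $(k,\gamma)$ is generic, then $n_c+\ell\le14$.
\end{lemma}

\begin{proof}
Let $2\pi\delta$ be the increment of $\beta$ over one period, and let $j$ be the number of the points $\pm2i$ that lie in $\Delta$. By the argument principle, $\delta=-j$ if $0\in\Delta$, and $\delta=3-j$ otherwise.

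If $0\in\Delta$, then $\Delta$ meets the imaginary axis in an interval containing $0$, so $\ell=j=|\delta|$. If $0\notin\Delta$, then $j\le1$ by convexity, so $\delta\ge2\ge\ell$. In both cases $\ell\le|\delta|$.

Suppose that $\delta\ne0$. Both $\beta+\alpha$ and $\beta-\alpha$ have increment $2\pi\delta$. Hence $\beta+\alpha$ is an odd multiple of $\pi$ at no fewer than $|\delta|$ points, and $\beta-\alpha\in\pi\Z$ at no fewer than $2|\delta|$ points. Lemma \ref{sixteen} and \eqref{ab} give $n_c\le16-3|\delta|$. Therefore $n_c+\ell\le16-2|\delta|\le14$.

Suppose that $\delta=0$. Then $\ell=0$ and $|v_0|<k$, and the closure of $\Delta$ is disjoint from $E$. The function
$$\Psi(v)=\frac{\left(k^2+\bar v_0(v-v_0)\right)^3}{s\,(v^2+4)}$$
is holomorphic and has no zeros on this closed disk, and $\Psi(0)>0$. So $\arg\Psi$ has a harmonic branch that vanishes at the interior point $0$. By the maximum principle, this branch either changes sign on $T$ or vanishes identically. In either case it has at least two zeros on $T$. On $T$ we have $k^2+\bar v_0(v-v_0)=ke^{it}\bar v$, so $\arg\Psi\equiv\beta-\alpha$ modulo $2\pi$. Lemma \ref{sixteen} now gives $n_c\le14$.
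\end{proof}

\begin{lemma}\label{rolle}
Let $(k,\gamma)$ be generic. For all $w$ outside a union of at most two lines, the equation $F(u)=w$ has at most $2(n_c+\ell)+4$ solutions.
\end{lemma}

\begin{proof}
With $U$ and $V$ as in \eqref{UV}, we have
$$U=\re\left(\frac{\lambda}{\sin u}-\tau u\right)-\re(\bar\tau w),\qquad \lambda=k(\bar\tau-\bar\gamma\tau).$$
Here $\lambda\ne0$, because $0\notin T$ means that $|\gamma|\ne1$. Also
$$\re\lambda=k\left((1-\re\gamma)\re\tau-\im\gamma\,\im\tau\right).$$
Since $\re\gamma\ne1$, we can fix $\tau$ so that $\re\lambda=0$ and $\im\tau\ne0$.

There is exactly one parameter $t_0$ with $\re(\bar\tau e^{-it_0/2})=0$. Off $\Sigma$ the differential $dF$ is invertible, and on $\Sigma$ it is given by \eqref{rankone}. So $dU$ vanishes only at the points of $\Sigma$ with parameter $t_0$, of which there are at most two. We exclude the lines of values of $w$ for which $U$ vanishes at one of these points. Then
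$$Z=\{u\in S^*:U(u)=0\}$$
is a smooth curve, closed as a subset of $S^*$.

We count the ends of $Z$. As $\im u\to\pm\infty$ in $S$, we have $U=\im\tau\,\im u+O(1)$, so $Z$ is bounded. The function $U$ is harmonic across the lines $\re u=\pm\pi/2$. On these lines $\sin u$ is real, so there $U$ is an affine function of $\im u$ with slope $\im\tau\ne0$. Thus exactly one end of $Z$ lies on each line. Finally, $\lambda/\sin u-\tau u$ has a simple pole at $0$, so exactly two ends of $Z$ tend to $0$. It follows that $Z$ consists of two open arcs and possibly some closed curves.

The solutions of $F=w$ are the zeros of $V$ on $Z$. The derivative of $V$ along $Z$ vanishes only at points of $\Sigma$. By Rolle's theorem, applied on each component of $Z$, the number of solutions is at most
$$2+\#(Z\cap\Sigma).$$

The points of $Z\cap\Sigma$ are the zeros of $U$ on $\Sigma$. By Lemma \ref{cusp}, along $\Sigma$ we have
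$$\frac{dU}{dt}=\rho(t)\re\left(\bar\tau e^{-it/2}\right).$$
This vanishes only when $t$ is a cusp parameter or $t=t_0$. Since $\Sigma$ is a double cover of $T\setminus E$, that happens at no more than $2(n_c+1)$ points of $\Sigma$. Moreover, $\Sigma$ consists of closed curves if $\ell=0$, and of $2\ell$ open arcs otherwise. A second application of Rolle's theorem gives
$$\#(Z\cap\Sigma)\le2(n_c+1)+2\ell ,$$
which proves the lemma.
\end{proof}

\begin{thm}\label{bound}
For all $k>0$ and $\gamma,w\in\C$, equation \eqref{lens} has at most $32$ solutions. In particular, an isothermal elliptical galaxy with any shear produces at most $32$ bright images.
\end{thm}

\begin{proof}
Suppose that some choice of parameters gives $33$ distinct solutions. By Lemma \ref{stable}, there are at least $33$ solutions for all $(k,\gamma,w)$ in a nonempty open set. This set contains a triple in which $(k,\gamma)$ is generic and $w$ avoids the lines of Lemma \ref{rolle}. For that triple, Lemmas \ref{fourteen} and \ref{rolle} allow at most $2\cdot14+4=32$ solutions, a contradiction.
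\end{proof}

\section{Concluding Remarks}

The shear in our example is moderate, but the configuration is delicate. The galaxy must be very flat, and the argument of Lemma \ref{offaxis} works only for $\eta$ in an interval of length about $10^{-4}$. The example was found by looking among lenses for which $T$ passes close to both points $\pm2i$. For real $\gamma$ this means that $m_1m_2$ is close to $4$. We would not expect such a lens to be observed.

We do not believe that the bound $32$ is sharp. For $\gamma=0$ the true maximum is $6$ \cite{BE}. Our argument also counts every cusp parameter twice, once for each of the two opposite points of $\Sigma$ above it, and this is probably wasteful. We propose the following replacement for the conjecture of \cite{KL}. It is based on heuristic considerations only.

\begin{conj}
Equation \eqref{lens} has at most ten solutions.
\end{conj}

For $|\gamma|\ne1$ the solutions are the fixed points in $S$ of the map $u\mapsto\overline{H(u)}$, with $H$ as in \eqref{H}. Following \cite{KL}, one could try to show that at most four of them are attracting and then apply the argument principle. The obstacle is that $H(u+2\pi)=H(u)-2\pi\gamma$. So $H$ has infinitely many critical values when $\gamma\ne0$, and Fatou's theorem gives no bound by itself.

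\section{Appendix: the values used in Lemma \ref{offaxis}}

The table lists the successive steps in the evaluation of \eqref{qp} and \eqref{phi} for $m_1=2.3$ and $m_2=1.759$, rounded to seven decimal places. We use $q=\log(\cosh q+\sinh q)$, $y=\sigma^{-1}\cos p\tanh q$ and $\varphi=q-m_2y$. An accuracy of $10^{-5}$ in the last row is enough for the proof.
$$
\begin{array}{c|ccccc}
p&0&0.9&1.3&1.45&\pi/2\\ \hline
\cos p&1&0.6216100&0.2674988&0.1205028&0\\
\sigma&2.3&2.0018354&1.7047568&1.5746482&1.4642255\\
\cosh q&2.6739751&2.1791517&1.7457454&1.5838165&1.4642255\\
\sinh q&2.4799481&1.9361565&1.4309531&1.2281998&1.0695589\\
q&1.6397582&1.4147137&1.1558425&1.0339018&0.9297140\\
y&0.4032342&0.2758942&0.1286187&0.0593441&0\\ \hline
\varphi&0.9304692&0.9294158&0.9296022&0.9295155&0.9297140
\end{array}
$$

\end{document}
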